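\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}

\title[Self-similar sets through given points]{Self-similar sets through finitely many given points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_\la$, $0<\la\le1/2$, be the attractor of the maps $x\mapsto\la x$ and $x\mapsto\la x+1-\la$. Jiang, Kong, Li and Wang proved that the parameters $\la$ for which $K_\la$ contains given points $y_1,\ldots,y_p\in(0,1/2)$ form a set of Hausdorff dimension one. We give a short elementary proof, consisting of one estimate for the gaps of the parameter set and a count of subintervals. It has no case distinctions and uses no theorem on intersections of Cantor sets. We also give short proofs of their results on the topology, measure and local dimension of the parameter set of a single point.
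\end{abstract}

\keywords{Self-similar set, parameter set, gap, intersection, Hausdorff dimension.}
\subjclass[2020]{Primary: 28A78; Secondary: 28A80}

\maketitle

\section{Introduction}

Given $\la\in(0,1/2]$, the two contractions $x\mapsto\la x$ and $x\mapsto\la x+1-\la$ have the attractor
\[
K_\la=\Big\{(1-\la)\sum_{k=0}^\infty a_k\la^k:\ a_k\in\{0,1\}\Big\}\subset[0,1],
\]
whose Hausdorff dimension is $\dim_HK_\la=\log2/(-\log\la)$ (see \cite{Hut}). Prompted by a result of Boes, Darst and Erd\H{o}s \cite{BDE} on fat Cantor sets, Jiang, Kong, Li and Wang \cite{JKLW} studied the parameter sets
\[
\La(x):=\{\la\in(0,1/2]:\ x\in K_\la\}.
\]
The points $0$ and $1/2$ are trivial cases, and $K_\la=1-K_\la$, so one takes $0<x<1/2$. The three theorems below are theirs. The first two concern a single point.

\begin{theorem}\label{th:top}
Let $0<x<1/2$. Then $\La(x)$ is compact, has no interior points and no isolated points, and its smallest and largest elements are $x$ and $1/2$.
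\end{theorem}

\begin{theorem}\label{th:dim}
Let $0<x<1/2$. Then $\La(x)$ has Lebesgue measure $0$ and Hausdorff dimension $1$, and at each $\la\in\La(x)$,
\[
\lim_{\de\to0^+}\dim_H\big(\La(x)\cap(\la-\de,\la+\de)\big)=\frac{\log2}{-\log\la}.
\]
\end{theorem}

The main result of \cite{JKLW} says that finitely many of these null sets always have a large intersection.

\begin{theorem}\label{th:main}
If $p\ge1$ and $y_1,\ldots,y_p\in(0,1/2)$, then
\[
\dim_H\bigcap_{i=1}^p\La(y_i)=1.
\]
\end{theorem}

The case $p=2$ for a related family was treated earlier in \cite{JKL}. The proof in \cite{JKLW} constructs a sequence of Cantor subsets of $\La(x)$, estimates their Newhouse thickness \cite{New}, and glues them together. Both the estimates and the gluing need separate computations for $x=1/4$. The intersection theorem of Hunt, Kan and Yorke \cite{HKY} is then applied repeatedly, in a refined form extracted from its proof. The theorems of Yavicoli \cite{Yav} and of Falconer and Yavicoli \cite{FY} give another way to intersect many thick sets, but they take the thickness estimates as input.

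Our proof starts from the observation that a gap $(\al,\beta)$ of $\La(x)$ of level $n$ satisfies
\[
\beta-\al\le\frac{1-2\al}{n+1},
\]
whatever $x$ is. Near $1/2$ a gap is therefore short compared with both $1/n$ and its distance to $1/2$. On that scale the polynomial defining the gap is almost affine, and it follows that the gap is far from all gaps of the same or lower level. This replaces the auxiliary Cantor sets, the gluing and the special case. We then cut an interval into $N$ equal parts, discard $2p$ of them, and repeat. This last step is a known idea. It is the simplest form of the deletion strategy in the games of Schmidt \cite{Sch} and McMullen \cite{McM}, as applied to Cantor sets by Broderick, Fishman and Simmons \cite[Section 3]{BFS} and by Yavicoli \cite{Yav}. We carry it out directly.

The only result quoted in the proof of Theorem \ref{th:main} is the mass distribution principle \cite[Chapter 4]{Fal}: if a compact set $E\subset\mathbb R$ carries a Borel probability measure $\nu$ with $\nu(V)\le C|V|^s$ for all sufficiently short intervals $V$, then $\dim_HE\ge s$.

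Section \ref{sec:top} describes the gaps of $\La(x)$ and proves Theorem \ref{th:top}, and Section \ref{sec:dim} proves Theorem \ref{th:dim}. Theorem \ref{th:main} is proved in Section \ref{sec:main}, which can be read directly after Lemma \ref{lem:gaps}. Two remarks close the paper.

\section{Gaps and topology of $\La(x)$}\label{sec:top}

We begin with notation. Put $h_k(\la):=(1-\la)\la^k$. For a finite word or infinite sequence $\ba=a_0a_1\ldots$ of zeros and ones let $P_\ba:=\sum_ka_kh_k$. For $k\ge1$ and $0<\la<1/2$ we have
\begin{equation}\label{eq:deriv}
h_k'(\la)=(k+1)\la^{k-1}\Big(\frac{k}{k+1}-\la\Big)>0.
\end{equation}
So if $a_0=0$, then $P_\ba$ vanishes at $0$ and is non-decreasing on $[0,1/2]$. It is strictly increasing unless all digits are $0$.

A word $w$ of length $|w|=n\ge0$ determines a basic interval of $K_\la$ and the hole in its middle:
\[
I_w(\la):=\big[P_w(\la),\,P_w(\la)+\la^n\big],\qquad
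H_w(\la):=\big(P_w(\la)+\la^{n+1},\,P_w(\la)+(1-\la)\la^n\big).
\]
Removing $H_w(\la)$ from $I_w(\la)$ leaves $I_{w0}(\la)\cup I_{w1}(\la)$. Thus the holes are pairwise disjoint, $K_\la=[0,1]\setminus\bigcup_wH_w(\la)$, and
\begin{equation}\label{eq:disjoint}
I_w(\la)\cap H_v(\la)=\emptyset\qquad\text{if } v\ne w\text{ and }|v|\le|w|.
\end{equation}

Fix $x\in(0,1/2)$, and let $W$ be the set of finite words with first digit $0$. For $w\in W$ put
\[
G_w:=\{\la\in(0,1/2]:\ x\in H_w(\la)\}.
\]
A non-empty $G_w$ is called a \emph{gap} of $\La(x)$ of \emph{level} $|w|$. The gaps are pairwise disjoint. If $\la<x$, then $x$ lies in the first hole $(\la,1-\la)$. If $\la\ge x$, then $x\in I_0(\la)=[0,\la]$, so only holes with $w\in W$ can contain $x$. Hence
\begin{equation}\label{eq:complement}
\La(x)=[x,1/2]\setminus\bigcup_{w\in W}G_w.
\end{equation}

\begin{lemma}\label{lem:gaps}
A gap $G_w$ of level $n$ is an open interval $(\al,\beta)$ with $0<\al<\beta<1/2$ and
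\begin{equation}\label{eq:ends}
P_w(\al)+(1-\al)\al^n=x=P_w(\beta)+\beta^{n+1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:deriv}, both endpoints of $H_w(\la)$ are strictly increasing continuous functions of $\la\in[0,1/2]$. They vanish at $0$ and agree at $1/2$. Their common value at $1/2$ exceeds $x$, because $G_w\ne\emptyset$. So the right endpoint equals $x$ at a unique $\al\in(0,1/2)$, the left endpoint equals $x$ at a unique $\beta\in(0,1/2)$, and $G_w=(\al,\beta)$.
\end{proof}

Suppose that two distinct sequences $\ba,\bb$ have longest common prefix $w$, of length $n$. Then $P_\ba(\la)$ and $P_\bb(\la)$ lie in $I_w(\la)$ on opposite sides of $H_w(\la)$, so
\begin{equation}\label{eq:coding}
(1-2\la)\la^n\le|P_\ba(\la)-P_\bb(\la)|\le\la^n.
\end{equation}
Note also that $P_\ba(\la)=x$ forces $a_0=0$, since $x<1-\la$.

\begin{lemma}\label{lem:cylinder}
Let $0<r<t<1/2$, and suppose that $\La(x)$ meets $(r,t)$. Then there is $w\in W$ such that, for every sequence $\ba$ with prefix $w$, the equation $P_\ba(\la)=x$ has a solution $\la_\ba\in(r,t)$.
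\end{lemma}

\begin{proof}
Choose a sequence $\bc$ such that $P_\bc$ takes the value $x$ in $(r,t)$. Then $P_\bc$ is strictly increasing, so $P_\bc(r)<x<P_\bc(t)$. By \eqref{eq:coding} these inequalities persist for all sequences sharing a long enough prefix $w$ with $\bc$. Now apply the intermediate value theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:top}]
By \eqref{eq:complement} and Lemma \ref{lem:gaps}, $\La(x)$ is a compact subset of $[x,1/2]$. It contains both endpoints, since $x=P_{01^\infty}(x)$ and $K_{1/2}=[0,1]$.

Let $r,t,w$ be as in Lemma \ref{lem:cylinder}. By \eqref{eq:coding} distinct sequences $\ba$ give distinct points $\la_\ba\in\La(x)\cap(r,t)$, so $\La(x)$ has no isolated point below $1/2$. At $\la=\la_{w10^\infty}$ the point $x$ is the right endpoint of $H_w(\la)$, so all slightly larger parameters lie in $G_w$. Thus $(r,t)\not\subset\La(x)$, and $\La(x)$ has empty interior. Finally, if $1/2$ were isolated, some interval $(r,1/2)$ would be covered by the disjoint open gaps. It would then lie in a single gap, contradicting $\beta<1/2$ in Lemma \ref{lem:gaps}.
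\end{proof}

\section{Measure and local dimension of $\La(x)$}\label{sec:dim}

Theorem \ref{th:dim} follows from a two-sided bound. In the upper bound, the device of dividing by $\la(1-\la)$ is taken from \cite[Lemma 3.2]{JKLW}. The lower bound uses a Lipschitz map as in \cite[Lemma 3.3]{JKLW}, but needs no restriction on runs of zeros.

\begin{proposition}\label{prop:local}
Let $0<r<t<1/2$, and suppose that $\La(x)$ meets $(r,t)$. Then
\[
\dim_HK_r\le\dim_H\big(\La(x)\cap(r,t)\big)\le\dim_HK_t.
\]
\end{proposition}

\begin{proof}
Suppose that $P_\ba(\la)=x=P_\bb(\mu)$, where $r<\la<\mu<t$ and $\ba,\bb$ share their first $n$ digits. The function $P_\ba(\la)/(\la(1-\la))=\sum_{k\ge1}a_k\la^{k-1}$ is non-decreasing, so \eqref{eq:coding} gives
\[
t^n\ge P_\ba(\mu)-x\ge x\Big(\frac{\mu(1-\mu)}{\la(1-\la)}-1\Big)\ge x(1-2t)(\mu-\la).
\]
For every $n$, therefore, $\La(x)\cap(r,t)$ is covered by $2^n$ sets of diameter at most $t^n/(x(1-2t))$. This proves the upper bound.

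For the lower bound take $w$ from Lemma \ref{lem:cylinder}. Let $\ba\ne\bb$ begin with $w$, and let $n$ be the length of their longest common prefix. By \eqref{eq:deriv} we have $0\le P_\bb'\le\sum_{k\ge1}k2^{1-k}=4$ on $(0,1/2)$. Using $P_\bb(\la_\bb)=P_\ba(\la_\ba)$ and \eqref{eq:coding}, we get
\[
4|\la_\ba-\la_\bb|\ge|P_\bb(\la_\ba)-P_\ba(\la_\ba)|\ge(1-2t)r^n\ge(1-2t)|P_\ba(r)-P_\bb(r)|.
\]
So $\la_\ba\mapsto P_\ba(r)$ is a Lipschitz map from a subset of $\La(x)\cap(r,t)$ onto a similar copy of $K_r$. Lipschitz maps do not increase Hausdorff dimension, and the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dim}]
At $\la<1/2$ the formula follows from Proposition \ref{prop:local} with $(r,t)=(\la-\de,\la+\de)$. Since $1/2$ is not isolated in $\La(x)$, the proposition also applies with $r$ arbitrarily close to $1/2$. This gives the formula at $1/2$, and $\dim_H\La(x)=1$. By the upper bound, $\La(x)\setminus\{1/2\}$ is a countable union of sets of dimension less than one, so it is Lebesgue null.
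\end{proof}

\section{Dimension of the intersection $\bigcap_{i=1}^p\La(y_i)$}\label{sec:main}

We first show that the gaps of one set $\La(x)$ are far apart near $1/2$, relative to their lengths. We then avoid the gaps of all the sets $\La(y_i)$ at once.

\subsection{Separation of the gaps}

\begin{lemma}\label{lem:short}
Let $G_w=(\al,\beta)$ be a gap of level $n$, and put $\ep:=1-2\al$. Then
\[
P_w(\beta)-P_w(\al)\le\ep\al^n\qquad\text{and}\qquad\beta-\al\le\frac{\ep}{n+1}.
\]
\end{lemma}

\begin{proof}
Rearranging \eqref{eq:ends} gives
\begin{equation}\label{eq:identity}
\big(P_w(\beta)-P_w(\al)\big)+\big(\beta^{n+1}-\al^{n+1}\big)=\ep\al^n.
\end{equation}
The first bracket is non-negative, and the second is at least $(n+1)\al^n(\beta-\al)$.
\end{proof}

\begin{proposition}\label{prop:sep}
Let $x\in(0,1/2)$ and $T\ge1$. If $\de>0$ is small enough, then every gap $G$ of $\La(x)$ that meets $[1/2-\de,1/2]$ has distance at least $T|G|$ from $1/2$ and from every other gap of the same or lower level.
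\end{proposition}

\begin{proof}
Write $G=G_w=(\al,\beta)$, $n=|w|$, $P=P_w$ and $\ep=1-2\al$, and set
\[
U:=\big[\al-T|G|,\ \beta+T|G|\big].
\]
By \eqref{eq:disjoint} it is enough to show that $U\subset(0,1/2)$ and that $x\in I_w(\la)$ for all $\la\in U$. All limits below are taken as $\de\to0$. They are uniform over the gaps $G$ meeting $[1/2-\de,1/2]$ and over $\la\in U$.

Each level has finitely many gaps, and each gap ends strictly before $1/2$. Hence $n\to\infty$. Lemma \ref{lem:short} then gives $|G|\to0$, so $\al\to1/2$ and $\ep\to0$. The same lemma gives $|\la-\al|\le(T+1)|G|\le(T+1)\ep/(n+1)$, and therefore
\[
\frac{\la-\al}{\ep}\to0\qquad\text{and}\qquad n(\la-\al)\to0.
\]
As $1/2-\al=\ep/2$, the first limit shows that $U\subset(0,1/2)$ for small $\de$. The second shows that $(\la/\al)^k\to1$ uniformly for $0\le k\le n$. For $k\ge1$ we have $\frac{k}{k+1}-\al\ge\ep/2$, so \eqref{eq:deriv} yields
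\[
\frac{h_k'(\la)}{h_k'(\al)}=\Big(\frac\la\al\Big)^{k-1}\bigg(1-\frac{\la-\al}{\frac{k}{k+1}-\al}\bigg)\to1\qquad\text{uniformly for }1\le k<n.
\]
Now $P$ is a (possibly empty) sum of these $h_k$. Thus $\frac12P'(\al)\le P'\le2P'(\al)$ on $U$ for small $\de$. By the mean value theorem and Lemma \ref{lem:short},
\[
|P(\la)-P(\al)|\le2(T+1)|G|\,P'(\al)\le4(T+1)\big(P(\beta)-P(\al)\big)\le4(T+1)\ep\al^n.
\]
Since $x-P(\al)=(1-\al)\al^n$ by \eqref{eq:ends}, we conclude that
\[
\frac{x-P(\la)}{\la^n}=\Big(\frac\al\la\Big)^n\Big(1-\al-\frac{P(\la)-P(\al)}{\al^n}\Big)\to\frac12 .
\]
For small $\de$ the left side therefore lies in $[0,1]$, which means that $x\in I_w(\la)$.
\end{proof}

\subsection{Construction of a common subset}

\begin{proof}[Proof of Theorem \ref{th:main}]
Fix an integer $N\ge2p+2$ and put $M:=N-2p$. Choose $0<\de<1/2-\max_iy_i$ so small that Proposition \ref{prop:sep} holds with $T=N^2$ for each of $y_1,\ldots,y_p$. Let $J:=[1/2-\de,1/2]$. Call a closed interval $I\subset J$ \emph{good} if, for every $i$, each gap of $\La(y_i)$ that meets $I$ has length at most $|I|/N$.

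The interval $J$ is good. Indeed, a gap $G$ meeting $J$ is within distance $\de$ of $1/2$, so $N^2|G|\le\de=|J|$.

Cut a good interval $I$ into $N$ equal closed pieces. We claim that at least $M$ of them are good. For each $i$, at most one gap of $\La(y_i)$ longer than $|I|/N^2$ meets $I$. For if there were two, then Proposition \ref{prop:sep}, applied to one whose level is at least that of the other, would put them more than $|I|$ apart. Such a gap is an open interval of length at most $|I|/N$, so it meets at most two pieces. Discarding these pieces for every $i$ removes at most $2p$ of them. The remaining pieces meet only gaps of length at most $|I|/N^2$, which proves the claim.

Starting from $J$, keep exactly $M$ good pieces of every interval kept so far. Generation $j$ consists of $M^j$ non-overlapping good intervals of length $\de N^{-j}$. Let $E$ be the compact set of points covered by every generation. A gap meeting $E$ would have length at most $\de N^{-j-1}$ for all $j$, which is impossible. So \eqref{eq:complement} gives $E\subset\bigcap_{i=1}^p\La(y_i)$.

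Let $\nu$ be the distribution of the point of $E$ obtained by choosing, at every step, one of the $M$ kept pieces uniformly at random. Put $s:=\log M/\log N$. An interval $V$ with $\de N^{-j-1}\le|V|<\de N^{-j}$ meets at most two intervals of generation $j$, so
\[
\nu(V)\le2M^{-j}\le2M(|V|/\de)^s.
\]
By the mass distribution principle,
\[
\dim_H\bigcap_{i=1}^p\La(y_i)\ge\dim_HE\ge\frac{\log(N-2p)}{\log N}.
\]
The right side tends to $1$ as $N\to\infty$.
\end{proof}

\section{Final remarks}

\begin{remark}
The identity \eqref{eq:identity} also underlies the gap estimates in \cite[Section 4.2]{JKLW}. There the length of a gap is read off from the first bracket, through a lower bound for $P_w'$. At $x=1/4$ no positive constant bound holds near $1/2$, because $P_w(\la)=\la(1-\la)$ for $w=010\ldots0$, and this function has a critical point at $1/2$. That is the origin of the special case. Lemma \ref{lem:short} reads off the length from the second bracket. After that only ratios of values of $P_w'$ are needed, and the size of $P_w'$ plays no role.
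\end{remark}

\begin{remark}
It is deduced in \cite{JKLW} from \cite{Yav} that $\bigcap_{i=1}^p\La(y_i)$ contains arithmetic progressions of every length $q$. The construction above gives this directly. Take $N\ge2pq+2$, choose $\de$ as before, and put $d:=\de/(2q)$. Run the construction in $J':=[1/2-\de/2,1/2]$ with the $pq$ families obtained by translating the gaps of $\La(y_i)$ by $md$, for $1\le i\le p$ and $0\le m<q$. If $G+md$ meets $J'$, then $G$ meets $[1/2-\de,1/2]$. So Proposition \ref{prop:sep} applies to $G$, and in particular $|G|\le\de/N^2\le|J'|/N$. Thus $J'$ is good, and at least $N-2pq$ pieces survive at each step. For any point $\la$ of the limit set, the numbers $\la,\la-d,\ldots,\la-(q-1)d$ all lie in $\bigcap_{i=1}^p\La(y_i)$.
\end{remark}

\end{document}
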